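\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[A short proof of the improved Buckley theorem]
{A short proof of the improved Buckley theorem on LCA groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the mixed $A_p$--$A_\infty$ bound of
Paternostro and Rela for the Hardy--Littlewood maximal function on locally
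compact abelian groups. It uses only the layer cake formula and a Vitali lemma
for finite families, in which the sets are ordered by the weight of their
dilates instead of by their size.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Muckenhoupt \cite{Mu}, the Hardy--Littlewood maximal operator
$M$ is bounded on $L^p_w(\mathbb{R}^n)$, $1<p<\infty$, exactly when $w\in A_p$.
Buckley \cite{Bu} showed that its norm is at most $C[w]_{A_p}^{1/(p-1)}$, with
an optimal exponent, and Lerner \cite{Le} later found a very short proof of
this. Hyt\"onen and P\'erez \cite{HP} refined the estimate to
\begin{equation}\label{eq:intro}
\|M\|_{L^p_w\to L^p_w}\le C\left([w]_{A_p}[\sigma]_{A_\infty}\right)^{1/p},
\qquad \sigma=w^{1-p'}.
\end{equation}
This mixed bound was carried over to spaces of homogeneous type by Hyt\"onen,
P\'erez and Rela \cite{HPR}, and to locally compact abelian (LCA) groups by
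Paternostro and Rela \cite{PaR}.

In these two settings the proofs known to us follow one of two routes. The
first \cite{HPR,PaR} starts from a local Calder\'on--Zygmund decomposition and
a localization lemma, derives a sharp reverse H\"older inequality and then the
openness of $A_p$, and ends by interpolating a weak type estimate. The second,
due to P\'erez and Rela \cite{PeR} for spaces of homogeneous type, avoids the
reverse H\"older inequality. It verifies Sawyer's testing condition by comparing
Calder\'on--Zygmund decompositions at consecutive levels, and then invokes
Kairema's version \cite{Ka} of Sawyer's theorem \cite{Sa}, which rests on the
construction of dyadic systems. When a filtration is given, there are also
arguments based on stopping times and Carleson embeddings; see \cite{Cu} for the
testing theorem and \cite{GL} for the mixed bound.

The aim of this note is to prove \eqref{eq:intro} on LCA groups with none of
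these tools. We begin by fixing the setting, which is that of \cite{PaR}.

\subsection{Weights and the maximal function on LCA groups}

Let $G$ be an LCA group and $\mu$ a Borel measure on $G$, finite on compact
sets and not necessarily translation invariant. The role of balls is played by
the translates of the following sets, which go back to Edwards and Gaudry
\cite{EG}.

\begin{definition}
A \emph{covering family} is an increasing base $\{U_i\}_{i\in\mathbb{Z}}$ of
relatively compact Borel neighborhoods of $0$, with union $G$ and intersection
$\{0\}$, for which there are $D\ge1$ and a nondecreasing map
$\theta:\mathbb{Z}\to\mathbb{Z}$ such that
\[
i\le\theta(i),\qquad U_i-U_i\subset U_{\theta(i)},\qquad
\mu(x+U_{\theta(i)})\le D\mu(x+U_i)
\]
for all $i\in\mathbb{Z}$ and $x\in G$. The sets $x+U_i$ are the \emph{base
sets}, and $\cB$ is the collection of all of them.
\end{definition}

We write $u(B)=\int_Bu\,d\mu$ and $u_B=u(B)/\mu(B)$; as this notation
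presupposes, base sets have positive measure. For $\cF\subset\cB$ let
\[
M_{\cF}f=\sup_{B\in\cF}|f|_B\,\chi_B,\qquad M=M_{\cB}.
\]
A supremum or maximum over the empty family is $0$. If the $U_i$ are open, then
$Mf$ is lower semicontinuous. Otherwise, integrals of $Mf$ may be read as upper
integrals throughout.

A weight is a locally integrable function which is positive almost everywhere.
Given $1<p<\infty$ and a weight $w$, put $p'=p/(p-1)$ and $\sigma=w^{1-p'}$. The
Muckenhoupt constant of $w$ and the Fujii--Wilson constant of $\sigma$ are
\[
[w]_{A_p}=\sup_{B\in\cB}w_B\,(\sigma_B)^{p-1},\qquad
[\sigma]_{A_\infty}=\sup_{B\in\cB}\frac1{\sigma(B)}\int_BM(\sigma\chi_B)\,d\mu .
\]
We say that $w\in A_p$ if $[w]_{A_p}<\infty$, in which case $\sigma$ is a weight
too.

\subsection{Our contribution}

We prove the main theorem of Paternostro and Rela \cite[Theorem 1.3]{PaR} in the
following explicit form.

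\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $w\in A_p$ and $\sigma=w^{1-p'}$. For every $f\in L^p_w(G)$,
\begin{equation}\label{eq:mixed}
\|Mf\|_{L^p_w}\le
2D^5\left(pp'D^6\,[w]_{A_p}[\sigma]_{A_\infty}\right)^{1/p}\|f\|_{L^p_w}.
\end{equation}
Moreover, with $C$ depending only on $p$ and $D$,
\begin{equation}\label{eq:buckley}
\|Mf\|_{L^p_w}\le C\,[w]_{A_p}^{\frac1{p-1}}\|f\|_{L^p_w}.
\end{equation}
\end{theorem}

The factor $2D^5(pp'D^6)^{1/p}$ is smaller than the factor
$4D^6(2p'D^8)^{1/p}$ that results from the proof in \cite{PaR}. We use nothing
beyond basic integration theory; even the unweighted maximal theorem and the
Lebesgue differentiation theorem are not needed. The reverse H\"older
inequality and the open property of \cite{PaR}, which have their own interest,
are neither used nor reproved.

The closest earlier argument is that of \cite{PeR}, with which we share the plan
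of passing through a testing inequality. Several other ingredients are
classical. Writing an average of $f$ as a $\sigma$-average times an average of
$\sigma$ is the starting point of Sawyer \cite{Sa} and Jawerth \cite{Ja}.
Testing on arbitrary subfamilies of a basis appears in work of Jawerth and of
Verbitsky (see \cite{Ja,HV}). Integrating over the level of the $\sigma$-average
is the usual proof of the Carleson embedding theorem (see \cite{HP}). Dividing
by the measure of a dilated set is a device of Nazarov, Treil and Volberg
\cite{NTV}, and greedy selection and truncation at half the level are as in
Wiener \cite{Wi}.

The simplification comes from two points. The main one, which we have not found
in the literature, is the order of selection in Lemma \ref{lem:cover}. It
localizes the averages of $\sigma$ without any doubling assumption on $\sigma$,
and so does the work of maximal dyadic cubes. The other is that the testing
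inequality follows from comparing two distribution functions at one and the same
level, see \eqref{eq:distribution}. Different levels then never have to be
related to each other.

\subsection{Outline}
Section \ref{sec:prelim} contains the covering lemma. In Section
\ref{sec:proofs} we deduce the testing inequality and then Theorem
\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A base set $B=x+U_i$ will always come with a chosen center $x$ and index
$i(B)=i$. We set
\[
\wt B=x+U_{\theta^3(i)},\qquad K=D^3,
\]
where powers of $\theta$ denote iterates. Thus $B\subset\wt B$ and
$\mu(\wt B)\le K\mu(B)$. Since $x+U_m=y+U_m-(y-x)$, centers can be changed by
the rule
\begin{equation}\label{eq:center}
y-x\in U_m\quad\Longrightarrow\quad x+U_m\subset y+U_{\theta(m)}.
\end{equation}
This gives the form of the engulfing property that we need.

\begin{lemma}\label{lem:engulf}
If two base sets $A$ and $B$ intersect, then $B\subset\wt A$, or else
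$\wt A\subset\wt B$ and $i(A)<i(B)$.
\end{lemma}

\begin{proof}
Write $A=x+U_i$, $B=y+U_j$ and $k=\max\{\theta(i),j\}$. As the sets intersect,
$\pm(x-y)\in U_k-U_k\subset U_{\theta(k)}$. If $j\le\theta(i)$, then
\eqref{eq:center} gives $B\subset y+U_{\theta^2(i)}\subset\wt A$. If
$j>\theta(i)$, then $j>i$ and \eqref{eq:center} gives
$\wt A\subset x+U_{\theta^2(j)}\subset\wt B$.
\end{proof}

To a weight $\sigma$ and a finite family $\cF\subset\cB$ we attach the simple
function
\[
h_{\cF}=\max_{B\in\cF}\sigma_{\wt B}\,\chi_B .
\]
We want to control $h_{\cF}$ by the restrictions of $\sigma$ to the dilates
$\wt V$ of some disjoint sets $V\in\cF$. Selecting by size would place each $B$
inside some $\wt V$, but $\wt B$ could carry most of its $\sigma$-measure
outside $\wt V$. For this reason we select by $\sigma(\wt B)$.

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $\sigma$ be a weight and let $\cF\subset\cB$ be finite. There is a pairwise
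disjoint subfamily $\cS\subset\cF$ such that, for every $B\in\cF$, one can find
$V\in\cS$ and $W\in\cB$ with
\begin{equation}\label{eq:BWV}
B\subset W\subset\wt V\qquad\text{and}\qquad\sigma_{\wt B}\le K\sigma_W .
\end{equation}
In particular the sets $\wt V$, $V\in\cS$, cover every member of $\cF$, and
\begin{equation}\label{eq:local}
h_{\cF}\le K\max_{V\in\cS}\chi_{\wt V}\,M(\sigma\chi_{\wt V}).
\end{equation}
\end{lemma}

\begin{proof}
List the sets $B\in\cF$ in decreasing order of $\sigma(\wt B)$, putting larger
indices first in case of a tie. Go through the list, and put a set in $\cS$ if
it is disjoint from those already chosen. Then each $B\in\cF$ meets some
$V\in\cS$ which is not later in the list, so that
$\sigma(\wt B)\le\sigma(\wt V)$.

We have $B\subset\wt V$. Otherwise Lemma \ref{lem:engulf} would give
$\wt V\subset\wt B$ and $i(V)<i(B)$, and $B$ would come strictly before $V$.

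By the same lemma with the roles exchanged, $\wt B\subset\wt V$ or
$V\subset\wt B$. In the first case take $W=\wt B$. In the second take $W=\wt V$,
since
\[
\sigma_{\wt B}=\frac{\sigma(\wt B)}{\mu(\wt B)}
\le\frac{\sigma(\wt V)}{\mu(V)}\le K\sigma_{\wt V}.
\]
Finally, $\sigma_W\le M(\sigma\chi_{\wt V})$ on $W$, which gives
\eqref{eq:local}.
\end{proof}

\section{Proof of the main result}\label{sec:proofs}

Fix $1<p<\infty$ and $w\in A_p$, let $\sigma=w^{1-p'}$, and put
\[
T=\min\left\{pK^2[w]_{A_p}[\sigma]_{A_\infty},\
\left(pK[w]_{A_p}\right)^{p'}\right\}.
\]
The two entries will give \eqref{eq:mixed} and \eqref{eq:buckley} respectively.

\begin{lemma}[Testing inequality]\label{lem:test}
If $\cF$ and $\cS$ are as in Lemma \ref{lem:cover}, then
\begin{equation}\label{eq:test}
\int_Gh_{\cF}^p\,w\,d\mu\le T\sum_{V\in\cS}\sigma(\wt V).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_{\cF}$, and denote the integral and the sum in \eqref{eq:test} by $I$
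and $\Sigma$. Both are finite.

For $\lambda>0$, the set $\{h>\lambda\}$ is the union of those $B\in\cF$ with
$\sigma_{\wt B}>\lambda$. By Lemma \ref{lem:cover}, there are disjoint sets
$B_j$ among these whose dilates cover $\{h>\lambda\}$. The $A_p$ condition on
$\wt B_j$ gives
\[
\lambda^{p-1}w(\wt B_j)\le(\sigma_{\wt B_j})^{p-1}\,w_{\wt B_j}\,\mu(\wt B_j)
\le K[w]_{A_p}\,\mu(B_j).
\]
Summing over $j$, we get
\begin{equation}\label{eq:distribution}
\lambda^{p-1}w(\{h>\lambda\})\le K[w]_{A_p}\,\mu(\{h>\lambda\}),
\end{equation}
and integration in $\lambda$ yields
\begin{equation}\label{eq:LpL1}
I\le pK[w]_{A_p}\int_Gh\,d\mu .
\end{equation}
By \eqref{eq:local} and the definition of $[\sigma]_{A_\infty}$,
\begin{equation}\label{eq:L1}
\int_Gh\,d\mu\le K\sum_{V\in\cS}\int_{\wt V}M(\sigma\chi_{\wt V})\,d\mu
\le K[\sigma]_{A_\infty}\Sigma,
\end{equation}
so $I\le pK^2[w]_{A_p}[\sigma]_{A_\infty}\Sigma$.

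On the other hand, $w^{1/p}\sigma^{1/p'}=1$ and $h$ vanishes outside
$\bigcup_{V\in\cS}\wt V$, so H\"older's inequality gives
$\int_Gh\,d\mu\le I^{1/p}\Sigma^{1/p'}$. Inserting this in \eqref{eq:LpL1}, we
find $I\le(pK[w]_{A_p})^{p'}\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $|f|=g\sigma$, so that $\int_Gg^p\sigma\,d\mu=\|f\|_{L^p_w}^p$.

\smallskip
Step 1. We first estimate $M_{\cF}f$ for a finite family $\cF\subset\cB$. For
$B\in\cF$ and $t>0$ let
\[
t_B=\frac1{\sigma(\wt B)}\int_Bg\sigma\,d\mu,\qquad
\cF_t=\{B\in\cF:t_B>t\}.
\]
Then $|f|_B\le Kt_B\,\sigma_{\wt B}$. Also, $\sigma_{\wt B}\le h_{\cF_t}(x)$
whenever $x\in B$ and $t<t_B$. Since $t_B^p=\int_0^{t_B}pt^{p-1}\,dt$, it
follows that
\begin{equation}\label{eq:layer}
M_{\cF}f(x)^p\le K^p\int_0^\infty pt^{p-1}h_{\cF_t}(x)^p\,dt,\qquad x\in G.
\end{equation}

Let $\cS_t\subset\cF_t$ be the disjoint subfamily from Lemma \ref{lem:cover}.
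Each $V\in\cS_t$ satisfies
\[
t\,\sigma(\wt V)<\int_Vg\sigma\,d\mu
\le\int_{V\cap\{g>t/2\}}g\sigma\,d\mu+\frac t2\,\sigma(\wt V).
\]
We move the last term to the left and sum over $V$. By Lemma \ref{lem:test},
\[
\int_Gh_{\cF_t}^p\,w\,d\mu\le T\sum_{V\in\cS_t}\sigma(\wt V)
\le\frac{2T}t\int_{\{g>t/2\}}g\sigma\,d\mu .
\]
Now integrate \eqref{eq:layer} against $w\,d\mu$ and use Tonelli's theorem:
\begin{equation}\label{eq:finite}
\int_G(M_{\cF}f)^pw\,d\mu
\le2K^pT\int_Gg\sigma\int_0^{2g}pt^{p-2}\,dt\,d\mu
=(2K)^pp'\,T\,\|f\|_{L^p_w}^p .
\end{equation}

\smallskip
Step 2. By monotone convergence, \eqref{eq:finite} holds for countable families
as well, and it remains to reduce $\cB$ to such a family. The group
$G=\bigcup_n\overline{U_n}$ is a countable union of compact sets. Hence, for
each $i$, there is a countable set $E_i$ with $G=E_i+(U_i\cap(-U_i))$. Let
\[
\cC=\{x+U_{\theta(i)}:i\in\mathbb{Z},\ x\in E_i\}.
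\]
Given $B=y+U_i$, choose $x\in E_i$ with $\pm(y-x)\in U_i$. By \eqref{eq:center},
$B\subset x+U_{\theta(i)}$ and $x+U_i\subset y+U_{\theta(i)}$. The second
inclusion gives $\mu(x+U_{\theta(i)})\le D\mu(x+U_i)\le D^2\mu(B)$. Therefore
$Mf\le D^2M_{\cC}f$ everywhere, and
\[
\|Mf\|_{L^p_w}\le2D^5(p'\,T)^{1/p}\|f\|_{L^p_w}.
\]
By the definition of $T$, and because $p'/p=1/(p-1)$, this contains both
\eqref{eq:mixed} and \eqref{eq:buckley}.
\end{proof}

We close with two complements, which are not needed for the theorem.

\begin{remark}
The constant in \eqref{eq:buckley} can be given the same dependence on $p$ as
the one in \eqref{eq:mixed}. For $W\in\cB$, the $A_p$ condition and Jensen's
inequality give
\[
\sigma_W\le[w]_{A_p}^{p'-1}(w_W)^{1-p'}
\le[w]_{A_p}^{p'-1}\bigl((\sigma^{1/2})_W\bigr)^2 .
\]
So \eqref{eq:BWV} implies
$h_{\cF}\le K[w]_{A_p}^{p'-1}\sum_{V\in\cS}M(\sigma^{1/2}\chi_{\wt V})^2$. The
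case $w=1$, $p=2$ of \eqref{eq:mixed} says that
$\|M\|_{L^2\to L^2}^2\le16D^{16}$. Thus the outer inequality in \eqref{eq:L1},
and with it \eqref{eq:mixed}, holds with $16D^{16}[w]_{A_p}^{p'-1}$ in place of
$[\sigma]_{A_\infty}$. This is \eqref{eq:buckley} with
$C=2D^5(16pp'D^{22})^{1/p}$.

Note also that, by H\"older's inequality,
\[
\int_BM(\sigma\chi_B)\,d\mu\le\|M(\sigma\chi_B)\|_{L^p_w}\,\sigma(B)^{1/p'}
\le\|M\|_{L^p_w\to L^p_w}\,\sigma(B).
\]
Hence $[\sigma]_{A_\infty}\le C[w]_{A_p}^{1/(p-1)}$, so the right-hand side of
\eqref{eq:mixed} is finite and at most a constant times that of
\eqref{eq:buckley}.
\end{remark}

\begin{remark}
For any two weights $w$ and $\sigma$, Steps 1 and 2 show that \eqref{eq:test}
implies $\|M(g\sigma)\|_{L^p_w}\le2D^5(p'\,T)^{1/p}\|g\|_{L^p_\sigma}$. Suppose
that $\int_BM(\sigma\chi_B)^pw\,d\mu\le S^p\sigma(B)$ for all $B\in\cB$. Then
\eqref{eq:local} gives \eqref{eq:test} with $T=(KS)^p$, and so
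\[
\|M(g\sigma)\|_{L^p_w}\le2D^8(p')^{1/p}S\,\|g\|_{L^p_\sigma}.
\]
Sawyer's two weight theorem, which is an input in \cite{PeR}, is therefore a
by-product of the argument in the present setting.
\end{remark}

\end{document}
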